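# A Convenient Markov Category of Linear Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic programs can be interpreted as Markov kernels or as linear operators on measures. Markov categories axiomatize the first style, but their standard model stops at standard Borel spaces. It has been an open problem to find a model of measure-theoretic probability in which conditioning and uncountable products coexist.

We show that the second style solves this problem. Markov operators between $L$-spaces form a Markov category that extends Borel kernels and has conditionals, Kolmogorov products of every cardinality, supports and distribution objects. Conversely, under extensionality assumptions, it is the only such category up to equivalence.

We also study its higher-order structure. It gives a model of linear function types in which every program between distribution types is a kernel, whereas no extension of Borel kernels with conditionals has Cartesian function types.

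## 1 Introduction

A probabilistic program sends an input to a distribution of outputs. It also sends a distribution of inputs to a distribution of outputs. The first reading leads to Markov kernels and the second to linear operators.

Azevedo de Amorim [1] joins the two readings in a calculus with a kernel language MK and a linear language LL. A model consists of a Markov category, a model of linear logic and a lax monoidal functor between them. Two questions motivate that work: how the two kinds of model are related, and which theorems of probability theory survive in a higher-order setting.

#### Kernels and Their Missing Theorems

Markov categories turn the basic existence theorems of probability into axioms. Disintegration becomes the existence of *conditionals*, and the Kolmogorov extension theorem becomes the existence of *Kolmogorov products*. The usual models each miss one of these.

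- Kernels between arbitrary measurable spaces satisfy neither theorem.
- Kernels between standard Borel spaces have conditionals, but only countable products.
- Continuous kernels between compact Hausdorff spaces have all products, but no conditionals.
- Quasi-Borel spaces [18] have function types, but no conditionals [10].

The search for a model that combines these axioms goes back to Fritz [9] and to Fritz and Rischel [14]. Fritz and Lorenzin [13] describe it as open.

#### Operators and Their Missing Joint Distributions

Operator semantics handles conditioning well, because Bayesian inversion is the passage to an adjoint [5, 6]. Its difficulty is with joint distributions. The projective tensor product of two copies of $L^1[0,1]$ is $L^1([0,1]^2)$, which has no element describing a sample paired with itself. This is why the functor in the continuous model of [1] is only lax monoidal.

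#### Our Work: Identifying the Two Semantics

We take operators as the kernels, and let the product of two spaces consist of *all couplings* of their measures. We call the resulting category $\mathbf{Op}$. In dual form, it and its Markov structure are due to Furber [15]. We prove that it has the missing properties, and that these properties characterize it. Thus an extensional kernel semantics with all the standard constructions of probability theory is necessarily an operator semantics.

Our contributions are:

- We give an elementary presentation of $\mathbf{Op}$ (§3), and prove that it has conditionals, all Kolmogorov products and supports (§4).
- We characterize $\mathbf{Op}$ up to equivalence by axioms that do not mention linear operators (§5).
- We show that $\mathbf{Op}$ extends Borel kernels without changing their distributions (§6).
- We prove that conditionals exclude Cartesian function types in every such extension, and we give a linear higher-order model over $\mathbf{Op}$ (§7).

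## 2 Mathematical Preliminaries

### Measure Theory

Unless stated otherwise, a *measure* is a finite positive Radon measure on a compact Hausdorff space. We write $\|\mu\|$ for its total mass, $[\alpha]$ for the set of measures $\mu\ll\alpha$, and $u\otimes v$ for the function $(x,y)\mapsto u(x)v(y)$. We use four standard facts.

**(M1)** The set $[\alpha]$ is the positive cone of $L^1(\alpha)$. Its elements are the countable sums, of finite mass, of measures below $\alpha$. Continuous functions are dense in $L^1(\alpha)$.

**(M2)** Given mutually singular measures $(\alpha_i)$, every measure is uniquely $\mu=\sum_i\mu_i+\mu'$, with $\mu_i\ll\alpha_i$ and $\mu'$ singular to every $\alpha_i$. Only countably many $\mu_i$ are nonzero, and the decomposition is additive in $\mu$.

**(M3)** A bilinear form on $C(K)\times C(K')$ that is nonnegative on pairs of nonnegative functions equals $(u,v)\mapsto\int u\otimes v\,d\rho$ for a unique measure $\rho$ on $K\times K'$ [8].

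**(M4)** A compatible family of measures on the finite subproducts of any product of compact Hausdorff spaces comes from a unique measure on the product.

### Markov Categories

A *Markov category* [9] is a symmetric monoidal category with terminal unit $I$, whose objects carry commutative comonoids $(\mathsf{copy},\mathsf{del})$ compatible with $\otimes$. A *Markov functor* is a strong symmetric monoidal functor that preserves these comonoids.

We write $\langle f,g\rangle=(f\otimes g)\circ\mathsf{copy}$. A *state* of $X$ is a morphism $I\to X$. A morphism $f$ is *deterministic* if $\langle f,f\rangle=\mathsf{copy}\circ f$. For $p:A\to X$ and $f,g:X\to Y$, *almost sure equality* $f=_pg$ means $\langle id,f\rangle p=\langle id,g\rangle p$.

**Definition 1 ([9, 12, 14]).**

1. A *conditional* of $f:A\to X\otimes Y$ is a morphism $k:A\otimes X\to Y$ with $f=\langle\pi_X,k\rangle\circ\langle id_A,\pi_Xf\rangle$.
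2. A *Kolmogorov product* of $(X_j)_{j\in J}$ is a limit $X_J$ of the finite products $X_F$ along marginalizations, which has deterministic projections and is preserved by every functor $-\otimes Z$.
3. A *support* of $p:A\to X$ is a split monomorphism $\iota:S\to X$ such that $f=_pg$ if and only if $f\iota=g\iota$. Equivalently, $S$ represents the functor $\mathbf C(X,-)/{=_p}$.
4. A *distribution object* for $Y$ is a morphism $\mathsf{samp}:PY\to Y$ through which every $A\to Y$ factors by a unique deterministic morphism.
5. Coproducts are *distributive* if their injections are deterministic and every $-\otimes Z$ preserves them.

We write $\mathbf{Disc}$ for sets and discrete probability kernels, and $\mathbf{BorelStoch}$ for standard Borel spaces and Markov kernels.

### Models of MK+LL

A model of the calculus of [1] is a lax monoidal functor $\mathcal M$ from a Markov category to a symmetric monoidal closed category.

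## 3 Operators as Kernels

**Definition 2.** A *band* on a compact Hausdorff space is a set of measures that contains $0$, is downward closed, and is closed under countable sums of finite mass.

**Definition 3.** An object $X$ of $\mathbf{Op}$ is a compact Hausdorff space $K_X$ with a band $B_X$. A morphism $X\to Y$ is an additive map $B_X\to B_Y$ that preserves total mass.

A morphism is monotone, because differences of comparable elements stay in the band. It therefore commutes with nonnegative scalars and, by conservation of mass, with countable sums.

Let $I$ be the one-point space with all its measures. The states of $X$ are then the probability measures in $B_X$. Morphisms correspond exactly to affine maps between sets of states.

A *basis* of $X$ is a maximal family $(\alpha_i)$ of mutually singular states. By (M1) and (M2), every $\mu\in B_X$ is uniquely a sum $\sum_i\mu_i$ with $\mu_i\in[\alpha_i]$. So $B_X$ is the positive cone of an $\ell^1$-sum of $L^1$ spaces, that is, of an $L$-space, and the morphisms are the Markov operators.

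An operator need not be given by a kernel. The next lemma provides a local substitute.

**Lemma 1.** Let $f:X\to Y$ and $\alpha\in B_X$. For every bounded Borel function $u$ on $K_Y$ there is a unique $f^*u\in L^\infty(\alpha)$ such that
$$\int u\,df(\mu)=\int f^*u\,d\mu\qquad\text{for all }\mu\in[\alpha].$$
The map $f^*$ is linear, positive and unital, and $\|f^*u\|_{L^1(\alpha)}\le\|u\|_{L^1(f\alpha)}$. It is compatible with replacing $\alpha$ by an element of $[\alpha]$, and $(gf)^*=f^*g^*$.

*Proof.* The left side extends to a bounded linear functional on $L^1(\alpha)$, which gives $f^*u$. The inequality follows from $|f^*u|\le f^*|u|$. By (M1), $f$ maps $[\alpha]$ into $[f\alpha]$. The remaining claims follow from uniqueness. ∎

**Definition 4.** The object $X\otimes Z$ has space $K_X\times K_Z$. Its band consists of all measures whose marginals lie in $B_X$ and $B_Z$.

**Lemma 2.** For $f:X\to Y$ and $g:Z\to W$ there is a unique morphism $f\otimes g$ such that, for all bounded Borel $u,v$,
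$$\int u\otimes v\;d(f\otimes g)(\rho)=\int f^*u\otimes g^*v\;d\rho.\tag{1}$$
Here $f^*$ and $g^*$ are taken relative to the marginals $\rho_1$ and $\rho_2$ of $\rho$.

*Proof.* For continuous $u,v$ the right side is a positive bilinear form, so (M3) defines $(f\otimes g)(\rho)$. Its marginals are $f(\rho_1)$ and $g(\rho_2)$. Computing relative to the marginals of $\rho+\rho'$ shows additivity.

Replacing $u$ by $u'$ changes either side by at most $\|v\|_\infty\|u-u'\|_{L^1(f\rho_1)}$, and similarly for $v$. By density, (1) extends to bounded Borel functions. ∎

**Theorem 1 (cf. [15]).** $\mathbf{Op}$ is a Markov category.

*Proof.* Equation (1) and $(gf)^*=f^*g^*$ make $\otimes$ a functor, and $I$ is terminal.

A continuous map $K_X\to K_Y$ that carries $B_X$ into $B_Y$ gives a morphism by pushforward. By (1), this assignment respects products. We obtain the associators, unitors, symmetries, $\mathsf{copy}$ and $\mathsf{del}$ in this way, so their equations are inherited from compact Hausdorff spaces.

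Equation (1) says that $(f\otimes g)^*(u\otimes v)=f^*u\otimes g^*v$. Hence both bracketings of $f\otimes g\otimes h$ send $\rho$ to the measure that integrates $u\otimes v\otimes w$ to $\int f^*u\otimes g^*v\otimes h^*w\,d\rho$. This proves naturality of the associator. Naturality of the unitors and symmetries is immediate from (1). ∎

Applying (1) to a measure on the diagonal gives
$$\int u\otimes v\;d\langle f,g\rangle(\alpha)=\int f^*u\cdot g^*v\;d\alpha.\tag{2}$$

**Lemma 3.** Let $f,g:X\to Y$ and $p:A\to X$.

1. $f$ is deterministic if and only if $f^*$ is multiplicative on $C(K_Y)$ relative to every $\alpha$.
2. $f=_pg$ if and only if $f$ and $g$ agree on $[p\alpha]$ for every $\alpha\in B_A$.
3. For $0\le h\in L^1(\alpha)$ we have $\langle id,f\rangle(h\alpha)=(h\otimes1)\cdot\langle id,f\rangle(\alpha)$.

*Proof.* For 1, compare (2) with $\int f^*(uv)\,d\mu$ for all $\mu\in[\alpha]$. For 2, equation (2) shows that $\langle id,f\rangle(\beta)$ determines, and is determined by, the classes $f^*v\in L^\infty(\beta)$. Item 3 follows from (2) for bounded $h$, and by countable sums in general. ∎

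## 4 Probability Theory with Operators

### 4.1 Conditioning

**Theorem 2.** Every morphism $f:A\to X\otimes Y$ of $\mathbf{Op}$ has a conditional.

*Proof.* If $Y$ has no state, then neither $A$ nor $A\otimes X$ has one, and the claim is trivial. Otherwise fix a state $y_0$ of $Y$ and a basis $(\alpha_i)$ of $A$. Put
$$\tau_i=\langle id,f\rangle(\alpha_i),\qquad\sigma_i=\langle id,\pi_Xf\rangle(\alpha_i).$$
Then $\sigma_i$ is the marginal of $\tau_i$ on $K_A\times K_X$. The $\sigma_i$ are mutually singular, because their $A$-marginals $\alpha_i$ are.

For $0\le w\in L^1(\sigma_i)$, let $k(w\sigma_i)$ be the $Y$-marginal of $(w\otimes1)\tau_i$. This lies in $B_Y$ and has the same mass as $w\sigma_i$. Decompose an arbitrary $\rho\in B_{A\otimes X}$ along the $\sigma_i$ by (M2), and put
$$k(\rho)=\sum_ik(\rho_i)+\|\rho'\|\,y_0.$$
This defines a morphism $A\otimes X\to Y$.

It suffices to check the defining equation on measures $h\alpha_i$. By Lemma 3, $\langle id,\pi_Xf\rangle(h\alpha_i)=h\sigma_i$. For nonnegative continuous $u$ on $K_X$ and $v$ on $K_Y$, equation (2) gives
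$$\int u\otimes v\;d\langle\pi_X,k\rangle(h\sigma_i)=\int v\;dk\big((h\otimes u)\sigma_i\big)=\int h\otimes u\otimes v\;d\tau_i.$$
By Lemma 3 again, the last integral is $\int u\otimes v\;df(h\alpha_i)$. ∎

### 4.2 Infinite Products

**Theorem 3.** Every set-indexed family $(X_j)_{j\in J}$ in $\mathbf{Op}$ has a Kolmogorov product.

*Proof.* Equip $\prod_jK_{X_j}$ with the band of measures whose $j$-th marginal lies in $B_{X_j}$ for every $j$. The projections are pushforwards, hence deterministic.

Let $f_F:A\to X_F\otimes Z$ be a compatible family. For $\alpha\in B_A$, fact (M4) gives a unique measure $f(\alpha)$ with marginals $f_F(\alpha)$. It lies in the band of $X_J\otimes Z$, and uniqueness makes $f$ additive. ∎

Thus a stochastic process with any index set can be conditioned on any set of its coordinates. Martingale convergence, one of the theorems asked for in [1], holds in the same generality.

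**Corollary 1.** Let $\theta$ be a state of $X_J\otimes Y$, with marginal $\theta_J$ on $X_J$. Let $k$ be a conditional of $\theta$, and for finite $F\subseteq J$ let $k_F$ be a conditional of its marginal on $X_F\otimes Y$. For every bounded Borel $u$, the net $k_F^*u$ converges to $k^*u$ in $L^1(\theta_J)$.

*Proof.* By (2), $k_F^*u$ is the conditional expectation of $k^*u$ given the coordinates in $F$. Conditional expectations are contractions. Continuous functions of finitely many coordinates are dense in $L^1(\theta_J)$, and each is eventually fixed by these contractions. ∎

### 4.3 Supports, Sums and Distributions

**Theorem 4.** Every $p:A\to X$ whose domain has a state has a support.

*Proof.* Let $S=(K_X,\bigcup_{\alpha\in B_A}[p\alpha])$. This is a band: if $\mu_n\ll p\alpha_n$ for states $\alpha_n$, then $\sum_n\mu_n\ll p(\sum_n2^{-n}\alpha_n)$.

By Lemma 3, the inclusion $\iota$ detects $p$-almost sure equality. Fix a state $s$ of $S$ and decompose $\mu\in B_X$ along a basis of $S$. The map $\mu\mapsto\sum_i\mu_i+\|\mu'\|s$ is a retraction of $\iota$. ∎

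**Lemma 4.** $\mathbf{Op}$ has distributive coproducts of all sizes. If $(\alpha_i)$ is a basis of $X$, then $X$ is the coproduct of the objects $(K_X,[\alpha_i])$.

*Proof.* Given $(X_j)$, take the one-point compactification of the disjoint union of the $K_{X_j}$. Its band consists of the countable sums, of finite mass, of measures from the $B_{X_j}$.

Such sums decompose uniquely, which gives the universal property. A measure in the band of $(\coprod_jX_j)\otimes Z$ is carried by countably many sets $K_{X_j}\times K_Z$, which gives distributivity. The last claim is (M2). ∎

**Theorem 5 (cf. [15, 16]).** Every object $Y$ has a distribution object.

*Proof.* Let $K_{PY}$ be the compact space of probability measures on $K_Y$. For $u\in C(K_Y)$ put $\hat u(\nu)=\int u\,d\nu$. Let $\mathsf{samp}(\Pi)$ be the measure $u\mapsto\int\hat u\,d\Pi$, and let $B_{PY}$ be the band of those $\Pi$ with $\mathsf{samp}(\Pi)\in B_Y$.

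Given $f:A\to Y$ and $\alpha\in B_A$, write $L^\infty(\alpha)=C(Q)$ by Gelfand duality. The positive unital map $f^*:C(K_Y)\to C(Q)$ is a continuous map $Q\to K_{PY}$. It therefore induces a unital homomorphism
$$h_\alpha:C(K_{PY})\to L^\infty(\alpha),\qquad h_\alpha(\hat u)=f^*u.$$
By Stone–Weierstrass, this equation determines $h_\alpha$. In particular the $h_\alpha$ are compatible under absolute continuity.

Hence $\int\Phi\,df^\sharp(\alpha)=\int h_\alpha(\Phi)\,d\alpha$ defines a morphism $f^\sharp$ with $\mathsf{samp}\circ f^\sharp=f$. It is deterministic by Lemma 3. Any deterministic $g$ with $\mathsf{samp}\circ g=f$ has $g^*$ multiplicative and $g^*\hat u=f^*u$, so $g=f^\sharp$. ∎

## 5 Kernels as Operators

We now prove the converse. Consider the following conditions on a locally small Markov category $\mathbf C$.

**(C1)** *Discrete probability is standard.* $\mathbf C$ has distributive coproducts of all sizes, and there is a full, faithful, coproduct-preserving Markov functor $\mathbf{Disc}\to\mathbf C$. We regard sets as objects of $\mathbf C$ and write $\delta_j$ for their points.

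**(C2)** $\mathbf C$ has conditionals and all Kolmogorov products.

**(C3)** *Events determine distributions.* Two states of $X\otimes Y$ are equal if they agree after $d\otimes e$ for all deterministic $d:X\to2$ and $e:Y\to2$.

**(C4)** Every state has a support, and the functor $\mathbf C(I,-)$ is faithful and reflects isomorphisms.

The second half of (C4) is an extensionality principle. It says that equality and invertibility of programs can be tested on input distributions.

**Theorem 6.** $\mathbf{Op}$ satisfies (C1)–(C4). Conversely, suppose that $\mathbf C$ satisfies (C1)–(C3).

1. There is a Markov functor $F:\mathbf C\to\mathbf{Op}$ that is bijective on the states of every object.
2. If $\mathbf C$ also satisfies (C4), then $F$ is an equivalence.

The claim about $\mathbf{Op}$ follows from §4. The band of $\coprod_JI$ is $\ell^1(J)_+$, which gives (C1). Borel sets define deterministic morphisms to $2$, which gives (C3). A morphism is an affine map on states, and the inverse of an affine bijection is affine, which completes (C4). The rest of this section proves the converse.

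### 5.1 The Comparison Functor

For countably many states $p_n$ of $X$ and a probability vector $r$, define the *mixture* $\sum_nr_np_n=[p_n]_n\circ r$. Every morphism preserves mixtures.

For a set $E$, let $2^E$ be the Kolmogorov power in $\mathbf C$. Then $2^E\otimes2^{E'}\cong2^{E\sqcup E'}$. By (C1) and (M4), the states of $2^E$ are the probability measures on the cube $\{0,1\}^E$. Mixtures, marginals, independent products and copying of such states have their usual meaning, as one checks on finite marginals.

**Lemma 5.** In $\mathbf C$ the following hold.

1. For a set $J$, every state of $X\otimes J$ has the form $\sum_jr_j\,p_j\otimes\delta_j$.
2. If $f=_pg$ and $\theta$ is a state of $X\otimes Z$ with first marginal $p$, then $(f\otimes id)\theta=(g\otimes id)\theta$.

*Proof.* For 1, conditioning on $J$ writes the state as $\langle k,id\rangle r$. Take $p_j=k\delta_j$.

For 2, write $\theta=\langle id,c\rangle p$. Up to symmetry, $(f\otimes id)\theta$ equals $(c\otimes id)\langle id,f\rangle p$, and likewise for $g$. ∎

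Let $E_X$ be the set of deterministic morphisms $X\to2$. Let $m_X:X\to2^{E_X}$ be their tuple. It is deterministic, because its finite marginals are. By (C3), both $m_X$ and $m_X\otimes m_Y$ are injective on states.

**Lemma 6.** The nonnegative multiples of the measures $m_Xp$, for $p$ a state of $X$, form a band (we include $0$). Moreover, $m_X\otimes m_Y$ maps the states of $X\otimes Y$ onto the probability measures whose marginals lie in the bands of $X$ and $Y$.

*Proof.* Write $m=m_X$. For a state $p$, choose a conditional $k:2^{E_X}\to X$ of $\langle m,id\rangle p$. Thus $\langle id,k\rangle mp=\langle m,id\rangle p$. Applying $id\otimes m$ and using determinism gives
$$mk=_{mp}id.\tag{3}$$

Closure under countable sums follows from mixtures. For downward closure, suppose that $mp=tq+(1-t)q'$, where $t>0$ and $q,q'$ are probability measures on the cube. The state
$$\theta=t\,q\otimes\delta_1+(1-t)\,q'\otimes\delta_0$$
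has first marginal $mp$. By (3) and Lemma 5, $(mk\otimes id)\theta=\theta$. Comparing the parts over $1$ gives $q=m(kq)$, as required.

Finally, let $\theta$ have marginals $m_Xp$ and $m_Yp'$, and choose $k,k'$ as above. Two applications of Lemma 5 give $\theta=(m_X\otimes m_Y)(k\otimes k')\theta$. ∎

Let $FX$ be the cube $\{0,1\}^{E_X}$ with this band. We identify the states of $X$ and $FX$ through $m_X$. A morphism $f$ acts affinely on states, which defines $Ff$. By Lemma 6, $m_X\otimes m_Y$ induces an isomorphism
$$\varphi_{X,Y}:F(X\otimes Y)\to FX\otimes FY.$$

**Lemma 7.** The maps $\varphi_{X,Y}$ make $F$ a Markov functor.

*Proof.* See Appendix A. ∎

This proves part 1 of Theorem 6. It also shows that $F$ preserves and reflects almost sure equality with respect to a state.

### 5.2 The Comparison Is an Equivalence

Assume (C4) from now on. Then $F$ is faithful. We first realize an operator on one band $[p]$ at a time, and then glue the results.

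**Lemma 8.** For $T:FX\to FY$ and a state $p$ of $X$, there is $t:X\to Y$ in $\mathbf C$ such that $Ft$ and $T$ agree on $[p]$.

*Proof.* Through $\varphi$, the state $\langle id,T\rangle p$ comes from a state of $X\otimes Y$ with first marginal $p$. Let $t$ be its conditional. Then $Ft=_pT$, and Lemma 3 applies. ∎

**Lemma 9.** If $\iota:S\to X$ is a support of a state $p$, then $F\iota$ is a bijection from $B_{FS}$ onto $[p]$.

*Proof.* Let $r$ be a retraction of $\iota$. Its existence makes $F\iota$ injective. From $\iota r\iota=\iota$ we get $\iota r=_pid$. So $F(\iota r)$ fixes $[p]$, and the image of $F\iota$ contains $[p]$.

Conversely, let $q$ be a state of $S$. Define $T:FX\to F2$ by
$$T\mu=\|\mu_a\|\delta_0+\|\mu_s\|\delta_1,$$
where $\mu_a$ and $\mu_s$ are the absolutely continuous and singular parts of $\mu$ with respect to $p$. By Lemma 8, some $t:X\to2$ realizes $T$ on $[(p+\iota q)/2]$.

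Then $t=_p\delta_0\circ\mathsf{del}$, so $t\iota=\delta_0\circ\mathsf{del}$. It follows that $T(\iota q)=\delta_0$, which means $\iota q\ll p$. ∎

**Lemma 10.** If each object $S_i$ $(i\in J)$ has a state, then the canonical map $\coprod_iFS_i\to F(\coprod_iS_i)$ is an isomorphism.

*Proof.* Write $S=\coprod_iS_i$ and fix states $s_i$. Define $\chi:S\to J$ by $\chi\circ\mathsf{in}_i=\delta_i\circ\mathsf{del}$. Define $R_i:S\to S_i$ to be the identity on $S_i$ and $s_i\circ\mathsf{del}$ on the other summands.

By distributivity there is $w:S\otimes J\to S$ with $w(id\otimes\delta_i)=\mathsf{in}_iR_i$. The injections are deterministic, so checking on each summand gives $w\langle id,\chi\rangle=id$.

For a state $q$ of $S$, write $\langle id,\chi\rangle q=\sum_ir_i\,p_i\otimes\delta_i$ by Lemma 5. Applying $w$ gives
$$q=\sum_ir_i\,\mathsf{in}_iq_i,\qquad q_i=R_ip_i.$$
In any expression of this form, $r=\chi q$ and $R_iq=r_iq_i+(1-r_i)s_i$. So $q$ determines $r$, and determines $q_i$ whenever $r_i>0$. The canonical map is therefore bijective on states. ∎

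*Proof of Theorem 6, part 2.* Let $(p_i)$ be a basis of $FX$, with supports $\iota_i:S_i\to X$ in $\mathbf C$. By Lemmas 4, 9 and 10, the morphism $u=[\iota_i]_i:\coprod_iS_i\to X$ is bijective on states. By (C4) it is invertible.

Given $T:FX\to FY$, choose $t_i$ realizing $T$ on $[p_i]$ by Lemma 8. Put $t=[t_i\iota_i]_i\circ u^{-1}$. Then $Ft$ agrees with $T$ on every $[p_i]$, so $Ft=T$. Thus $F$ is full.

By Lemmas 4 and 10, it remains to reach each object $(K,[\alpha])$ with $\alpha$ a probability measure. Let $E$ be the set of Borel subsets of $K$. Let $\alpha'$ be the measure on $\{0,1\}^E$ whose finite marginals are the joint laws of their indicator functions under $\alpha$.

Sending each coordinate to the corresponding indicator gives a positive isometry $L^1(\alpha')\cong L^1(\alpha)$, since functions of finitely many coordinates are dense. Regard $\alpha'$ as a state of $2^E$ in $\mathbf C$. By (M1), the band that it generates depends only on the additive structure of the surrounding cone. Lemma 9 therefore shows that $F$ sends its support to an object isomorphic to $(K,[\alpha])$. ∎

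## 6 Borel Kernels

**Definition 5.** A *Borel extension* is a Markov category $\mathbf C$ with a Markov functor $H:\mathbf{BorelStoch}\to\mathbf C$ that is bijective on the states of every standard Borel space.

Such a functor is faithful, since a kernel is determined by its values on Dirac measures. We omit $H$ from the notation when no confusion can arise. Let $\Omega=\{0,1\}^{\mathbb N}$, with the fair coin measure $\lambda$.

**Theorem 7.** $\mathbf{Op}$ is a Borel extension, and $H$ preserves countable Kolmogorov products. For every $f:HX\to HY$ and state $p$ of $X$, there is a Borel kernel $k$ with $f=_pHk$.

*Proof.* Every standard Borel space has a compact metrizable topology that generates its Borel sets. Let $HX$ be this space with all finite measures, and let kernels act by integration. Then $(Hk)^*u$ is the function $x\mapsto\int u\,dk(x)$.

Finite and countable products of these objects again carry all finite Borel measures. By (1), $H$ preserves tensor products of kernels, and it clearly preserves copying. For the last claim, disintegrate the Borel measure $\langle id,f\rangle p$. ∎

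The functor $H$ is not full, and this cannot be avoided.

**Proposition 1.** If $\lambda$ has a support in a Borel extension, then $H$ is not full.

*Proof.* Let $r$ be a retraction of the support $\iota$, and suppose that $e=\iota r$ is a Borel kernel. From $e=_\lambda id$ we get $e(x)=\delta_x$ for almost every $x$.

For each $x$, the indicator of $\{x\}$ is $\lambda$-almost surely zero. Its composite with $e$ is therefore zero. Hence $e(x)(\{x\})=0$ for every $x$, a contradiction. ∎

*Remark 1.* We use the original notion of support from [9]. A stronger one, in which almost sure equality allows an extra input, is studied in [11] and shown there to force atomicity. No Borel extension has it for $\lambda$: the test $w=x$ fails almost surely in $x$ for each $w$, but succeeds when $w$ is a copy of $x$.

## 7 Beyond First Order

### 7.1 Cartesian Function Types

One might hope to add function types to the kernel language itself. The next theorem rules this out in every Borel extension with conditionals. It needs none of (C1), (C3), (C4) or Kolmogorov products.

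**Theorem 8.** Let $\mathbf C$ be a Borel extension with conditionals. Suppose that $X$ has a state $p$ and a deterministic morphism $\phi:X\to\Omega$ with $\phi p=\lambda$. Then the category of deterministic morphisms of $\mathbf C$ has no exponential $2^X$. In particular, it is not Cartesian closed.

*Proof.* Let $G\subseteq\Omega$ be the countable group of finitely supported sequences, acting by addition modulo $2$. Let $e:\Omega\otimes\Omega\to2$ be the indicator of $x+y\in G$.

Suppose that the exponential exists, with evaluation $\mathsf{ev}$. Let $q:\Omega\to2^X$ be the transpose of $e(id\otimes\phi)$. Uniqueness of transposes gives $qg=q$ for every $g\in G$.

Choose a conditional $k:2^X\to X$ of $\langle q\phi,id\rangle p$, so that
$$\langle id,k\rangle q\lambda=\langle q\phi,id\rangle p.$$
The state $\theta=\langle id,\phi kq\rangle\lambda$ is a Borel probability measure on $\Omega\times\Omega$. Since $qg=q$ and $g\lambda=\lambda$, it is invariant under each $g\otimes id$.

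A finite $G$-invariant measure on $\Omega$ is a multiple of $\lambda$, because it gives equal mass to cylinders of equal length. Applying this to $\theta(-\times b)$ for Borel $b$ shows that $\theta$ is the product of $\lambda$ and its second marginal. Cosets of $G$ are $\lambda$-null, so $e\theta=\delta_0$.

On the other hand, $q$ and $\phi$ are deterministic, so
$$e\theta=\mathsf{ev}\langle q,kq\rangle\lambda=\mathsf{ev}\langle id,k\rangle q\lambda=\mathsf{ev}\langle q\phi,id\rangle p=e\circ\mathsf{copy}\circ\lambda=\delta_1.$$
This contradicts injectivity of $H$ on states. ∎

**Corollary 2.** An object of $\mathbf{Op}$ is exponentiable among deterministic morphisms if and only if it is isomorphic to a set $J=\coprod_JI$.

*Proof.* By distributivity, a deterministic $A\otimes J\to Y$ is a $J$-indexed family of deterministic morphisms $A\to Y$. So the Kolmogorov power $Y^J$ is an exponential.

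If every state of $X$ is purely atomic, then $X$ has a basis of atoms and is isomorphic to a set. Otherwise $X$ has an atomless state $p$. There is then a Borel map $K_X\to\Omega$ carrying $p$ to $\lambda$. Its pushforward is deterministic by Lemma 3, and Theorem 8 applies. ∎

### 7.2 Linear Function Types

Linear function types meet no such obstruction. Let $\mathbf{Conv}$ be the category of algebras of the finite distribution monad on sets. It is symmetric monoidal closed [21]. Its tensor $\boxtimes$ classifies maps that are affine in each argument, and $A\multimap B$ consists of the affine maps.

**Theorem 9.** The functor $\mathcal M=\mathbf{Op}(I,-):\mathbf{Op}\to\mathbf{Conv}$ is a model of MK+LL, and it is full and faithful. The operation $(f,g)\mapsto\langle f,g\rangle$ defines a morphism
$$\mathsf{pair}:(\mathcal MX\multimap\mathcal MY)\boxtimes(\mathcal MX\multimap\mathcal MZ)\to\big(\mathcal MX\multimap\mathcal M(Y\otimes Z)\big).$$

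*Proof.* The product of states is affine in each argument by (1). It gives the lax monoidal structure, whose naturality and coherence come from Theorem 1.

Morphisms of $\mathbf{Op}$ are exactly the affine maps between sets of states. So $\mathcal M$ is full and faithful, and $\mathcal MX\multimap\mathcal MY$ is $\mathbf{Op}(X,Y)$ with pointwise mixtures. Finally, $f^*$ is affine in $f$, so (2) shows that $\langle f,g\rangle$ is affine in each argument. ∎

Every closed LL term of type $\mathcal M\tau\multimap\mathcal M\tau'$ therefore denotes a kernel to which the results of §4 apply. This holds for continuous types, and whatever higher-order code the term contains.

*Example 1.* Consider the program that receives two kernels and a distribution, samples once, passes the sample to both kernels and adds their results. It is noted in [1, §3.3] that the calculus cannot express it. With $\mathsf{pair}$ as a constant, it is
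$$\lambda f.\,\lambda g.\,\lambda d.\ \mathsf{sample}\ (\mathsf{pair}\ (f\otimes g)\ d)\ \mathsf{as}\ z\ \mathsf{in}\ \pi_1z+\pi_2z.$$
Theorem 9 interprets this term over the reals as well as over the natural numbers.

## 8 Related Work

#### Operators in Place of Kernels

Replacing kernels by positive operators between $L$-spaces to avoid measurability problems is Le Cam's idea [24]. Dually, $\mathbf{Op}$ is the category of commutative $W^*$-algebras and normal positive unital maps. Our product corresponds to the coproduct of such algebras, which goes back to Guichardet [17].

The closest earlier work is Furber's [15]. It builds on [16] to present this category as the Kleisli category of a probability monad and as a Markov category. Theorems 1 and 5 should be credited to that work, and we include proofs only to keep the paper self-contained.

For a fixed probability measure, conditioning by adjoints appears in [5, 6]. Point-free disintegration and product theorems for probability algebras appear in [20]. Theorem 2 differs in giving a single conditional that is valid for all input distributions at once. To our knowledge, neither the combination of Theorems 2–4 nor the characterization in Theorem 6 has appeared before.

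#### Convenient Markov Categories

Kolmogorov products, supports and distribution objects are developed in [9, 11, 12, 14]. Candidate models have been built from $\sigma$-complete algebras [13] and from compactly generated spaces [23].

Chen [4] and Rischel [25] characterize standard Borel spaces and their kernels by universal properties. Theorem 6 instead recovers the linear structure from axioms, in the spirit of Heunen and Kornell's characterization of Hilbert spaces [19].

#### Higher-Order Probability

Aumann [3] showed that measurable spaces lack function spaces, and Kornell [22] proved a related non-closure result for $W^*$-algebras. The failure of conditionals in quasi-Borel spaces [10] rests on the privacy equation of [26]. Theorem 8 applies to all Borel extensions. Its proof adapts the classical Vitali argument.

On the linear side, integrable cones [7] contain Borel kernels as a full subcategory, and perfect Banach lattices [2] model classical linear logic. These models provide exponential modalities, which we do not consider. Their purpose is not to supply a Markov category with conditionals and arbitrary products.

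## A Proof of Lemma 7

For a measure $\rho$ on $K\times\{0,1\}^{E_Z}$ and a clopen subset $c$ of the cube, let $\rho_c=\rho(-\times c)$. These *slices* determine $\rho$. By (1), every morphism $T$ of $\mathbf{Op}$ satisfies
$$\big((T\otimes id)\rho\big)_c=T(\rho_c).\tag{4}$$

A clopen set depends on finitely many coordinates, so it also defines a deterministic morphism $c:2^{E_Z}\to2$ of $\mathbf C$. For a state $\theta$ of $X\otimes Z$, Lemma 5 gives
$$(id\otimes c\,m_Z)\theta=r\,p\otimes\delta_1+(1-r)\,p'\otimes\delta_0.\tag{5}$$
Applying $m_X\otimes id$ shows that $(\varphi_{X,Z}\theta)_c=r\,m_Xp$.

- **Symmetry.** The map $m_X\otimes m_Z$ commutes with the symmetry of $\mathbf C$. On cubes, that symmetry exchanges the two sets of coordinates.

- **Naturality.** Let $f:X\to Y$. Applying $f\otimes id$ to (5) shows that the $c$-slice of $\varphi_{Y,Z}((f\otimes id)\theta)$ is $r\,m_Yfp$. By (4), this is also the $c$-slice of $(Ff\otimes id)\varphi_{X,Z}\theta$. Naturality in the second argument follows by symmetry.

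- **Associativity.** Use (5) with $X\otimes Y$ in place of $X$. By (4), the $c$-slice of $(\varphi_{X,Y}\otimes id)\varphi_{X\otimes Y,Z}\theta$ is $r\,(m_X\otimes m_Y)p$. This is also the $c$-slice of $(m_X\otimes m_Y\otimes m_Z)\theta$, so the two measures are equal. The symmetric argument gives the same measure for the other bracketing.

- **Unit.** The object $FI$ has exactly one state, so it is isomorphic to $I$. The unit equations hold because $m_X\otimes m_I$ commutes with taking marginals.

- **Copying.** Since $m_X$ is deterministic, $\varphi_{X,X}(\mathsf{copy}\circ p)=\mathsf{copy}\circ m_Xp$. This is the image of $m_Xp$ under the diagonal, which is copying in $\mathbf{Op}$. ∎
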